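\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}

\title[Sharp statistics of finite degree covers]{Sharp statistics of finite degree covers of Seifert manifolds and $2$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a free product of finite groups, free groups and cocompact Fuchsian groups, and let $H<\Gamma$ be finitely generated. We expand the expected number of fixed points of $H$ under a random homomorphism $\Gamma\to S_n$ as a sum over the algebraic extensions $K$ of $H$, in which the term of $K$ is asymptotic to $n^{\chi(K)}$. This proves a conjecture of Puder and Zimhoni, in particular for closed surface groups. We then determine the statistics of closed lifts, the Benjamini--Schramm limit and the fluctuations of the Betti numbers of random covers of any compact orientable Seifert manifold with hyperbolic base.
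\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Nica \cite{Nica}, the number of closed lifts of a loop in a finite graph to a random cover of large degree has a limit law built from Poisson variables. Baker and Petri \cite{BP} studied the corresponding problem for torus knot complements and non-cocompact Fuchsian groups. They left open the case of cocompact Fuchsian groups with torsion, which is what is needed to treat closed Seifert manifolds.

Two questions guide this paper. What does a random cover of a general Seifert manifold look like? And what is the exact order of the correction terms in the expected number of lifts? Our main result, Theorem \ref{thm_main}, answers the second question. It is also the main tool for the first.

Throughout, $O$ is a compact connected $2$-orbifold whose only singularities are cone points, of orders $p_1,\ldots,p_r$. Its underlying surface $\Sigma$ may be non-orientable and may have boundary. We assume that
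\[
\chi(O)=\chi(\Sigma)-\sum_{i=1}^r\Big(1-\frac1{p_i}\Big)<0 .
\]
We write $\Lambda$ for the orbifold fundamental group and $x_i\in\Lambda$ for a loop around the $i$th cone point. The fundamental group $\Pi$ of a compact orientable Seifert manifold with base $O$ is an extension
\[
1\longrightarrow\Theta\longrightarrow\Pi\longrightarrow\Lambda\longrightarrow1,
\]
where $\Theta\simeq\ZZ$ is generated by a regular fibre. The groups $\Gamma_{p_1,\ldots,p_r}$ of \cite{BP} arise when $\Sigma$ is a disc.

\subsection{Subgroup growth}
Let $a_n(G)$ be the number of index $n$ subgroups of a group $G$, let $h_n(G)=|\Hom(G,S_n)|$, and let $C_p$ be the cyclic group of order $p$. We start with a reduction from $\Pi$ to $\Lambda$.

\begin{theorem}\label{thm_growth}
Set $\delta=2$ if $\Sigma$ is closed and all $p_i$ are odd, and $\delta=1$ otherwise. As $n\to\infty$,
\[
a_n(\Pi)\sim a_n(\Lambda)\sim\delta\cdot n\cdot(n!)^{-\chi(\Sigma)}\prod_{i=1}^rh_n(C_{p_i}).
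\]
The proportion of index $n$ subgroups of $\Pi$ that do not contain $\Theta$ is at most $(n!)^{\chi(O)/2+o(1)}$.
\end{theorem}

The asymptotics of $a_n(\Lambda)$ are due to M\"uller and Schlage-Puchta \cite{MSP}, and the step to $\Pi$ is made along the lines of \cite{BP}.

\subsection{Random homomorphisms}
Call a group \emph{closed} if it is a cocompact lattice in $\mathrm{Isom}(\mathbb H^2)$ without reflections. Let $\CC$ be the class of free products of finitely many groups, each of which is finite, infinite cyclic or closed. It contains $\Lambda$ and all finitely generated Fuchsian groups. By Kurosh's theorem it is stable under passing to finitely generated subgroups. We write $\chi$ for the rational Euler characteristic. Given $\Gamma\in\CC$, we write $m$ for the least common multiple of the orders of its finite subgroups.

For $H\le\Gamma$, let $Z_H$ be the number of points fixed by all of $H$ in an action of $\Gamma$, and let $Z_g=Z_{\langle g\rangle}$. The expectation over a uniformly random element of $\Hom(\Gamma,S_n)$ is denoted $\EE_n^\Gamma$. A finitely generated group $K\geq H$ is an \emph{algebraic extension} of $H$ if no proper free factor of $K$ contains $H$.

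\begin{theorem}\label{thm_main}
Let $\Gamma\in\CC$ and let $H\le\Gamma$ be finitely generated. For every $a>0$, only finitely many algebraic extensions $K\le\Gamma$ of $H$ satisfy $\chi(K)>-a$. As $n\to\infty$, we have an asymptotic expansion to all orders
\[
\EE_n^\Gamma[Z_H]=\sum_{\substack{H\le K\le\Gamma\\ K\text{ algebraic over }H}}R_{H,K},
\qquad
R_{H,K}=n^{\chi(K)}\big(1+\alpha_1n^{-1/m}+\alpha_2n^{-2/m}+\cdots\big),
\]
where the formal series $R_{H,K}$ depends only on the pair $H\le K$, and not on $\Gamma$.
\end{theorem}

If $H$ is a free factor of $\Gamma$, then $\EE^\Gamma_n[Z_H]=\EE^H_n[Z_H]$. Otherwise, consider the finitely generated subgroups of $\Gamma$ that contain $H$, but not as a free factor. Let $\chi_{\max}(H)$ be their largest Euler characteristic, and let $\mathrm{Crit}(H)$ be the set of those that attain it.

\begin{corollary}\label{cor_PZ}
If $H$ is not a free factor of $\Gamma$, then $\mathrm{Crit}(H)$ is finite and
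\[
\EE_n^\Gamma[Z_H]=\EE_n^H[Z_H]+|\mathrm{Crit}(H)|\cdot n^{\chi_{\max}(H)}\big(1+O(n^{-1/m})\big).
\]
When $H\simeq\ZZ$, the first term on the right equals $1$.
\end{corollary}

For free groups, this is the theorem of Puder and Parzanchevski \cite{PP}. Puder and Zimhoni \cite[Conjecture 7.1]{PZ} conjectured its extension to elements of free products of finite groups, free groups and orientable surface groups. For surface groups the question was recently raised again by Cassidy \cite[Section 1.2]{Cas}. The corollary proves the conjecture, for a larger class of groups and for all finitely generated subgroups.

\subsection{Random subgroups and covers}
Let $H_n$ be a uniformly random index $n$ subgroup of $\Pi$. For $g\in\Pi$, let $Z_g(H_n)$ be the number of fixed points of $g$ on $\Pi/H_n$. This is the number of closed lifts of the loop $g$ to the corresponding cover. We write $\bar g$ for the image of $g$ in $\Lambda$.

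Let $P$ run over representatives of the conjugacy classes of subgroups of $\Lambda$ isomorphic to $\ZZ$ or $C_2*C_2$. Let $\xi_P$ be independent Poisson variables with means $1/[N_\Lambda(P):P]$.

\begin{theorem}\label{thm_covers}
The following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] For any finite collection of elements $g$ with $\bar g$ of infinite order, the variables $Z_g(H_n)$ converge jointly, in distribution and in moments, to the finite sums
\[
\sum_P|\{y\in\Lambda/P;\ \bar gy=y\}|\cdot\xi_P .
\]
Moreover,
\[
\EE[Z_g(H_n)]=1+|\mathrm{Crit}\langle\bar g\rangle|\cdot n^{\chi_{\max}\langle\bar g\rangle}\big(1+O(n^{-1/m})\big)-(1+o(1))\,n^{\chi(O)}.
\]
The middle term is computed in $\Lambda$, and is absent if $\langle\bar g\rangle$ is a free factor.
\item[(b)] If $\langle\bar g\rangle$ is conjugate to $\langle x_i^l\rangle$, where $l\mid p_i$ and $l<p_i$, then
\[
\frac{Z_g(H_n)-\sum_{d\mid l}n^{d/p_i}}{\sqrt l\cdot n^{l/2p_i}}\longrightarrow\mathcal N(0,1)
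\]
in distribution. Distinct pairs $(i,l)$ give jointly independent limits.
\item[(c)] $H_n$ converges to $\Theta$ as an invariant random subgroup. That is, the random cover Benjamini--Schramm converges to the cover corresponding to $\Theta$.
\item[(d)] Let $k\in\{1,2\}$. If $r=0$, then $b_k(H_n;\mathbb R)=-\chi(O)n+O(1)$ with probability tending to $1$. If $r>0$ and $q$ is the least prime dividing $p_1\cdots p_r$, then
\[
n^{-1/2q}\Big(b_k(H_n;\mathbb R)+\chi(O)n+\sum_{i=1}^r\sum_{d\mid p_i}\Big(\frac1d-\frac1{p_i}\Big)n^{d/p_i}\Big)
\]
converges in distribution to a centred Gaussian of variance $\frac{(q-1)^2}{q}\sum_{i:\,q\mid p_i}\frac1{p_i}$.
\end{itemize}
Items (a), (b) and (c) also hold for a random index $n$ subgroup of $\Lambda$, with the trivial group in place of $\Theta$.
\end{theorem}

The last sentence covers the case left open in \cite{BP}, including all hyperbolic triangle groups. Where both apply, Theorem \ref{thm_covers} amends \cite[Theorem 1.3(a)]{BP} in two places. Dihedral subgroups contribute to (a), as was discovered in \cite{PZ}. And for even $l$, the term $d=l/2$ in the centring in (b) has the order of the standard deviation, so it has to be kept. We do not treat orbifolds with reflections.

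\subsection{The structure of the proofs}
Section \ref{sec_growth} deals with subgroup growth. In Section \ref{sec_hom} we view a random action as a random cover of the $1$-skeleton of a triangle complex, conditioned to extend over the triangles. We expand this condition in characters of $S_n$. The resulting series converges because hyperbolic triangles have positive area.

We then rewrite the series as a sum over connected diagrams. The weight of a diagram is local: it does not change when the diagram is lifted to a cover. So if we sort the diagrams by the subgroup they carry, we obtain a M\"obius inversion of $K\mapsto\EE_n^K[Z_H]$. This forces the non-algebraic extensions to cancel. It also lets us compute each remaining term in a complex adapted to it, where $\ell^2$-Betti numbers and a minimality argument identify the leading diagrams.

Theorem \ref{thm_covers} is deduced in Section \ref{sec_covers}. Appendix \ref{app} contains the estimates for finite groups.

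\subsection{Notes and references}
The subgroup growth of circle bundles over surfaces goes back to Liskovets and Mednykh \cite{LM}. For free products, the central limit theorem behind (b) is due to M\"uller and Schlage-Puchta \cite{MSP2}.

For orientable surface groups, Magee and Puder \cite{MP} proved that $\EE_n^\Gamma[Z_g]$ has an asymptotic expansion and found its limit; see also \cite{Maoz,Cas}. Puder and Zimhoni \cite{PZ} obtained expansions and limit laws for the free products mentioned above. Cassidy \cite{Cas} announces forthcoming work of Klukowski that extends the Magee--Puder theorem to all Fuchsian groups. We have not seen that work. It may well overlap with the limit laws in Theorem \ref{thm_covers}, and we claim no priority for that extension. Strong convergence, which we do not consider, is known for surface groups \cite{MPvH} and for free products of finite groups \cite{BJ}.

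Several of our tools come from these papers. Expanding the relation in characters and keeping the representations of small dimension is the approach of \cite{MP,MPvH,Cas}. M\"obius inversion over algebraic extensions was introduced for free groups in \cite{PP} and developed in \cite{HP}. Integrating edge by edge is standard in two-dimensional lattice gauge theory. For the use of $\ell^2$-Betti numbers to detect free products, compare \cite{PT}. Our minimality argument is a form of Whitehead's.

\section{Preliminaries}

\subsection{Asymptotic series}
We work in the field $\mathbb R((n^{-1/m}))$ and write $\deg$ for the leading exponent. A function of $n$ that has an asymptotic expansion in this field is identified with its expansion. A family of series is \emph{summable} if, for every $a$, only finitely many of its members have degree greater than $-a$. We write $[n]=\{1,\ldots,n\}$ and $(n)_b=n(n-1)\cdots(n-b+1)$. For a finitely generated group $G$ we set
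\[
u_G(n)=\EE_n^G[Z_G]=n\,h_{n-1}(G)/h_n(G).
\]

\subsection{Finite groups}
Let $J$ be a finite group. M\"uller \cite[Theorem 6]{Mul} proved that $u_J$ has an asymptotic expansion in powers of $n^{-1/|J|}$, with leading term $n^{1/|J|}$. The expected number of equivariant injections of a finite $J$-set $U$ into a random action on $[n]$ is
\[
I_J(U)=\prod_{i=0}^{|U|-1}u_J(n-i).
\]
We define series $\kappa_J(U)$, $\omega_J(U)$ and $\eta_j$, for non-empty $U$ and $j\geq1$, by the recursions
\begin{equation}\label{eq_weights}
I_J(U)=\sum_{\pi}\prod_{b\in\pi}\kappa_J(b),\qquad
I_J(U)=\sum_{\pi}\prod_{b\in\pi/J}\omega_{J_b}(b),\qquad
\frac1{(n)_j}=\sum_\pi\prod_{b\in\pi}\eta_{|b|}.
\end{equation}
The first sum is over partitions of $U$ into invariant subsets. The second is over partitions of $U$ whose blocks are permuted by $J$. It has one factor for each orbit of blocks, and $J_b$ is the stabiliser of the block $b$. The third sum is over partitions of $[j]$.

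Call $U$ \emph{split} if it consists of free orbits and at most one further point, which is then fixed. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem_finite}\
\begin{enumerate}
\item $\deg\eta_j\le1-2j$.
\item Suppose $U$ has no free orbit. If $U=J/J'$, then $\kappa_J(U)=n^{1/|J'|}+O(1)$. If $U$ has several orbits, then $\kappa_J(U)=O(1)$.
\item $\deg\omega_J(U)\le1/|J|$, and $\deg\omega_J(U)\le0$ unless $U$ is split.
\item If $p$ is even and $x$ is a uniformly random solution of $x^p=1$ in $S_n$, then $\EE[\sgn(x)]=O(n^{-a})$ for every $a$.
\end{enumerate}
\end{lemma}

\subsection{Characters of symmetric groups}
For $\lambda\vdash n$, let $(\rho_\lambda,V_\lambda)$ be the corresponding real orthogonal representation, with character $\psi_\lambda$ and dimension $d_\lambda$. The \emph{level} of $\lambda$ is $n-\lambda_1$. At fixed level $k$ we have $d_\lambda\asymp n^k$. The conjugate partition satisfies $\psi_{\lambda'}=\sgn\cdot\psi_\lambda$. We need two estimates.

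\begin{theorem}[{M\"uller--Schlage-Puchta \cite[Theorem B(ii)]{MSP}}]\label{thm_MSP}
Fix $p\geq2$ and $\varepsilon>0$, and let $x$ be a uniformly random solution of $x^p=1$ in $S_n$. For $n$ large enough, $\EE|\psi_\lambda(x)|\le d_\lambda^{1/p+\varepsilon}$ for all $\lambda\vdash n$.
\end{theorem}

\begin{theorem}[Liebeck--Shalev \cite{LS}, Gamburd \cite{Gam}]\label{thm_LS}
Fix $c>0$ and $k\geq0$. The sum of $d_\lambda^{-c}$ over those $\lambda\vdash n$ for which both $\lambda$ and $\lambda'$ have level at least $k$ is $O(n^{-ck})$.
\end{theorem}

Let $\Delta_k=\sum d_\lambda\psi_\lambda$, where the sum is over the partitions of level $k$.

\begin{lemma}\label{lem_kernel}
For $n\geq2k$ and $\sigma\in S_n$, the number $\Delta_k(\sigma)$ is the coefficient of $t^k$ in
\[
(1-t)^{n-1}\sum_{A,B}(n)_{|A|}\Big(\frac t{1-t}\Big)^{|A|}\prod_{\gamma\in B}\big(-t^{|\gamma|}\big).
\]
Here $A$ and $B$ run over disjoint sets of cycles of $\sigma$, the cycles in $A$ having length $1$.
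\end{lemma}

\begin{proof}
Let $c_j$ be the number of $j$-cycles of $\sigma$. The character polynomial formula \cite{GG} says that, for $\mu\vdash k$, the value $\psi_{(n-k,\mu)}(\sigma)$ is obtained from
\[
\frac1{k!}\sum_{\tau\in S_k}\psi_\mu(\tau)\prod_{\gamma\text{ a cycle of }\tau}\big(|\gamma|\,y_{|\gamma|}-1\big)
\]
by expanding and substituting $(c_j)_i$ for $y_j^i$. Apply this to $\sigma$ and, with variables $z_j$, to the identity. By column orthogonality in $S_k$, the generating function for $\Delta_k(\sigma)$ is obtained by substitution from $\exp\big(\sum_jt^j(jy_j-1)(jz_j-1)/j\big)$. We may set $z_j=0$ for $j\geq2$, which leaves
\[
(1-t)^{-1}\exp\Big(ty_1z_1-tz_1-\sum_jt^jy_j\Big).
\]
The substitution turns $y_j^ie^{-wy_j}$ into $(c_j)_i(1-w)^{c_j-i}$. So we get
\[
(1-t)^{n-1}\sum_i\binom{c_1}i(n)_i\Big(\frac t{1-t}\Big)^i(1-t)^{c_1-i}\prod_{j\geq2}(1-t^j)^{c_j},
\]
which is the stated sum.
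\end{proof}

\subsection{Free products and their models}\label{sec_models}
By Kurosh's theorem, if $P$ is a free factor of $K$ and $L\le K$, then $P\cap L$ is a free factor of $L$. Since $\chi(P*P')=\chi(P)+\chi(P')-1$, a proper free factor of $K\in\CC$ has strictly larger Euler characteristic than $K$. Infinite groups in $\CC$ have $\chi\le0$, with equality only for $\ZZ$ and $C_2*C_2$.

Write $\Gamma\in\CC$ as $\Gamma_1*\cdots*\Gamma_l*F$, where $F$ is free and each $\Gamma_i$ is closed, or finite and non-trivial. A \emph{Grushko tree} is a cocompact $\Gamma$-tree $T$, with free action on the unoriented edges, whose non-trivial vertex stabilisers are the conjugates of the $\Gamma_i$. The graph $T/\Gamma$ has first Betti number $\mathrm{rk}\,F$. We call $T$ \emph{reduced} if $T/\Gamma$ has $\max(l,1)$ vertices.

All reduced trees have the same number of orbits of edges. They have no proper invariant subtree, because either there is one orbit of vertices or every vertex is the unique fixed point of its stabiliser. Any Grushko tree can be made reduced by repeatedly collapsing a non-loop edge of $T/\Gamma$ at a vertex with trivial group.

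A \emph{model} $X$ for $\Gamma$ is obtained from a reduced tree $T$ as follows. Replace each vertex with closed stabiliser by a copy of $\mathbb H^2$, called a \emph{plane}. Triangulate it by lifting a geodesic triangulation of the quotient orbifold that has the cone points among its vertices. Attach the edges of $T$, now called \emph{bridges}, equivariantly to vertices. The complex $X$ is locally finite and contractible. The action of $\Gamma$ is proper and cocompact, and it is free on edges and on triangles.

If $K\le\Gamma$ is finitely generated, then every $K$-cocompact subcomplex of $X$ lies in a simply connected one. Indeed, first enlarge it to be connected, and then add its bounded complementary regions in all planes. There are finitely many orbits of these, since each borders an edge of the subcomplex.

\section{Subgroup growth}\label{sec_growth}

Let $\PP_0$ be the measure under which $x_1,\ldots,x_r$ are independent uniformly random solutions of $x_i^{p_i}=1$ in $S_n$. If $\Sigma$ has boundary, then $\Lambda$ is the free product of the $C_{p_i}$ and a free group of rank $1-\chi(\Sigma)$. In that case $\PP_0$ is the law of the $x_i$ under a random homomorphism.

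If $\Sigma$ is closed, the Frobenius formula \cite[Proposition 3.2]{LS} counts the homomorphisms $\Lambda\to S_n$ that send the $x_i$ into given conjugacy classes. Their number is the product of $(n!)^{1-\chi(\Sigma)}$, the sizes of the classes, and
\begin{equation}\label{eq_density}
\sum_{\lambda\vdash n}d_\lambda^{\chi(\Sigma)}\prod_i\frac{\psi_\lambda(x_i)}{d_\lambda}=1+\prod_i\sgn(x_i)+o(1).
\end{equation}
Here the error tends to $0$ in $L^1(\PP_0)$. Indeed, by Theorem \ref{thm_MSP} the term of $\lambda$ has norm at most $d_\lambda^{\chi(O)+r\varepsilon}$, and Theorem \ref{thm_LS} applies. With Lemma \ref{lem_finite}(4), we obtain in both cases
\begin{equation}\label{eq_hn}
h_n(\Lambda)\sim\delta\cdot(n!)^{1-\chi(\Sigma)}\prod_ih_n(C_{p_i}).
\end{equation}
It follows that $h_{n-1}(K)/h_n(K)\sim n^{\chi(K)-1}$ for closed $K$. The same holds for finite groups and for $\ZZ$, and $h_n$ is multiplicative under free products. Hence
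\begin{equation}\label{eq_u}
u_K(n)\sim n^{\chi(K)}\quad\text{for all }K\in\CC .
\end{equation}

\begin{lemma}\label{lem_transitive}
Outside an event of probability $O(n^{2\chi(O)})$, a random action of $\Lambda$ on $[n]$ is either transitive or has two orbits, of sizes $1$ and $n-1$. The second case has probability $(1+o(1))n^{\chi(O)}$.
\end{lemma}

\begin{proof}
The expected number of invariant subsets of size $k\le n/2$ is
\[
\binom nk\frac{h_k(\Lambda)h_{n-k}(\Lambda)}{h_n(\Lambda)}=\prod_{j=1}^k\frac{u_\Lambda(n-k+j)}{u_\Lambda(j)} .
\]
We have $n-k+j\geq\max(2j,n/2)$. So by \eqref{eq_u}, for large $n$, all factors are bounded by a constant less than $1$, and the first two are $O(n^{\chi(O)})$. Summing over $k\geq2$ gives the first claim. Including $k=1$ shows that the action is transitive with probability tending to $1$. The probability of the second case is $u_\Lambda(n)$ times the probability that an action on $[n-1]$ is transitive.
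\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_growth}]
Each index $n$ subgroup is the stabiliser of $1$ in exactly $(n-1)!$ transitive actions on $[n]$. So \eqref{eq_hn} and Lemma \ref{lem_transitive} give the formula for $a_n(\Lambda)$. By \eqref{eq_u}, $a_n(\Lambda)=(n!)^{-\chi(O)+o(1)}$.

An index $n$ subgroup of $\Pi$ that does not contain $\Theta$ meets it in a subgroup of some index $d\geq2$. Its image $\Lambda'\le\Lambda$ has index $n/d$. If $\Lambda$ has $\varrho$ generators, then $\Lambda'$ is generated by at most $\varrho n/d$ elements. The subgroup is determined by $\Lambda'$ and a choice of one of $d$ cosets above each generator. The number of such subgroups is therefore at most
\[
\sum_{d\mid n,\ d\geq2}d^{\varrho n/d}a_{n/d}(\Lambda)\le(n!)^{-\chi(O)/2+o(1)}.\qedhere
\]
\end{proof}

\section{Random homomorphisms}\label{sec_hom}

In this section we prove Theorem \ref{thm_main} and Corollary \ref{cor_PZ}.

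\subsection{Set-up}
Fix a model $X$ for $\Gamma$. Fix also a non-empty connected $H$-invariant subgraph $Y\subset X^{(1)}$ such that $Y/H$ is finite. The letters $K$ and $L$ will denote finitely generated groups between $H$ and $\Gamma$.

Let $X'\supset Y$ be a simply connected $K$-cocompact subcomplex of $X$. Choose representatives for the $K$-orbits of its cells. Products over vertices $v$, edges $e$ and triangles $f$ will run over these representatives.

We build a random $K$-equivariant $n$-sheeted cover $E$ of the $1$-skeleton of $X'$. For each $v$, choose a uniformly random action of the stabiliser $K_v$ on $[n]$ and induce it to $K$. This gives the fibres over the vertices. For each $e$, choose a uniformly random bijection between the fibres over its endpoints, and extend equivariantly. All choices are independent. Let $\sigma_f$ be the monodromy around $f$, and let $N_Y$ be the number of $H$-equivariant sections of $E$ over $Y$. We set $N_\emptyset=1$.

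Since $X'$ is simply connected, the covers with all $\sigma_f=1$ are the products of its $1$-skeleton with $K$-sets of size $n$. For these, $N_Y=Z_H$. Each isomorphism class has probability inversely proportional to its number of automorphisms, just as in $\Hom(K,S_n)$. Moreover, $\sum_\lambda d_\lambda\psi_\lambda$ is $n!$ times the indicator function of the identity. Therefore
\begin{equation}\label{eq_fourier}
\EE_n^K[Z_H]=\frac{\sum_{\boldsymbol\lambda}z_Y(\boldsymbol\lambda)}{\sum_{\boldsymbol\lambda}z_\emptyset(\boldsymbol\lambda)},\qquad
z_Y(\boldsymbol\lambda)=\EE\Big[N_Y\prod_fd_{\lambda_f}\psi_{\lambda_f}(\sigma_f)\Big].
\end{equation}
Here $\boldsymbol\lambda=(\lambda_f)_f$ runs over the labellings of the triangles of $X'/K$ by partitions of $n$. We give the other triangles of $X/K$ the label $(n)$ of the trivial representation. Note that the planes of $X$ project to disjoint triangulated hyperbolic orbifolds in $X/K$.

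\subsection{Convergence of the character expansion}

\begin{proposition}\label{prop_decay}
There are constants $c,C>0$, independent of $K$ and $X'$, such that for large $n$ and all $\boldsymbol\lambda$,
\[
|z_Y(\boldsymbol\lambda)|\le n^C\prod_fd_{\lambda_f}^{-c}
\qquad\text{and}\qquad
|z_\emptyset(\boldsymbol\lambda)|\le\prod_fd_{\lambda_f}^{-c}.
\]
Both vanish unless the labels of any two triangles with a common edge have at least $n-C$ boxes in common.
\end{proposition}

\begin{proof}
An \emph{elementary event} prescribes, for each $v$, an invariant set of $q_v$ points and the action of $K_v$ on it. For each $e$, it prescribes $q_e$ values of the bijection. Its \emph{size} is $q=\sum q_v+\sum q_e$. By listing the possibilities for a section $s$ together with the subgraph $K\cdot s(Y)$, we write $N_Y$ as a sum of $n^{O(1)}$ indicator functions of elementary events of size $O(1)$. The implied constants depend only on $m$ and the number of cells of $Y/H$.

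So it suffices to condition on an elementary event of bounded size $q$, and to bound the expectation of $\prod_fd_{\lambda_f}\psi_{\lambda_f}(\sigma_f)$ by $n^{O(q)}\prod_fd_{\lambda_f}^{-c}$. The case $q=0$ gives the bound for $z_\emptyset$. We may extend $E$ randomly over all of $X$; cells away from $X'$ only contribute factors $1$ below.

At a vertex $v$ of a plane, $K_v$ is cyclic, of order $p_v$ say. Let $x_v$ be the permutation given by its smallest rotation. Identify the fibres with $[n]$ using the half-edges in a fundamental sector at each $v$. Each edge then carries a permutation $g_e$, and $\sigma_f$ is a product of permutations $g_e^{\pm1}$ along the sides of $f$ and $x_v^{\pm1}$ at some of its corners. In total, each $g_e$ occurs once on each side of $e$, and each $x_v$ occurs at exactly one corner. After conditioning, these permutations remain independent. We expand the characters in matrix coefficients and average.

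\emph{Edges.} Let $\lambda$ and $\mu$ be the labels on the two sides of $e$. The permutation $g_e$ is uniform on a coset of a copy of $S_{n-q_e}$. So the average of $\rho_\lambda(g_e)\otimes\rho_\mu(g_e)$ is a translate of the projection onto the $S_{n-q_e}$-invariants in $V_\lambda\otimes V_\mu$. This space has an orthonormal basis of vectors $d_\nu^{-1/2}G$, where $G$ is a partial isometry between copies of $V_\nu$ in $V_\lambda$ and $V_\mu$, for $\nu\vdash n-q_e$. If there is no common constituent $\nu$, the average is zero. By the branching rule, this gives the last claim of the proposition.

Frobenius reciprocity gives $d_\nu\le d_\lambda\le n^{q_e}d_\nu$, and likewise for $\mu$. Hence the basis has at most $n^{2q_e}$ elements, and $d_\lambda/d_\mu$ lies between $n^{-q_e}$ and $n^{q_e}$. We obtain
\[
\EE\big[\rho_\lambda(g_e)_{ij}\,\rho_\mu(g_e)_{i'j'}\big]=\sum_\alpha w_\alpha\,(G'_\alpha)_{ii'}(G_\alpha)_{jj'},
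\qquad\sum_\alpha|w_\alpha|\le n^{3q_e}(d_\lambda d_\mu)^{-1/2},
\]
where the matrices $G_\alpha$ and $G_\alpha'$ have operator norm at most $1$. The indices $i,i'$ sit at one endpoint of $e$, and $j,j'$ sit at the other.

\emph{Vertices.} Once an index $\alpha$ is chosen at each edge, the sum over the matrix indices becomes a product of traces, one around each vertex. Let $\lambda$ be the label of the corner that carries $x_v$. The trace at $v$ is that of $\EE[\rho_\lambda(x_v^{\pm1})]$ times matrices of norm at most $1$.

Up to a fixed permutation, $x_v$ is a uniformly random solution of $x^{p_v}=1$ in $S_{n-q_v}$. The average of such a solution acts on each constituent $V_\nu$ as the scalar $\EE[\psi_\nu]/d_\nu$. By Theorem \ref{thm_MSP} and $d_\nu\geq n^{-q_v}d_\lambda$, the trace has modulus at most $n^{q_v}d_\lambda^{1/p_v+\varepsilon}$. For $p_v=1$ this bound is trivial.

\emph{Triangles.} The angles $\theta$ at $v$ sum to $2\pi/p_v$. Using the comparison of neighbouring dimensions, we may replace $d_\lambda^{1/p_v+\varepsilon}$ by the product of $d_{\lambda_f}^{\theta/2\pi+\varepsilon}$ over the corners at $v$. The total cost of doing this at all vertices is $n^{O(q)}$. For a triangle $f$ with angles $\theta_1,\theta_2,\theta_3$, the exponent of $d_{\lambda_f}$ is now
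\[
1-\frac32+\frac{\theta_1+\theta_2+\theta_3}{2\pi}+3\varepsilon=-\frac{\mathrm{area}(f)}{2\pi}+3\varepsilon .
\]
There are finitely many triangles modulo $\Gamma$. So for small $\varepsilon$ this is at most $-c$, where $c>0$ depends only on $X$.
\end{proof}

We collect the terms of bounded level in the formal power series
\[
Q_Y(t)=\EE\Big[N_Y\prod_f\sum_{k\geq0}\Delta_k(\sigma_f)t^k\Big],
\]
and define $Q_\emptyset(t)$ likewise. Formula \eqref{eq_diagrams} below shows that their coefficients lie in $\mathbb R((n^{-1/m}))$. We have $Q_\emptyset(0)=1$. Proposition \ref{prop_decay} gives $\deg[t^k]Q_Y\le C-ck$ and $\deg[t^k]Q_\emptyset\le-ck$. Hence
\begin{equation}\label{eq_ratio}
\deg\,[t^k](Q_Y/Q_\emptyset)\le C-ck ,
\end{equation}
and all three series can be evaluated at $t=1$.

\begin{lemma}\label{lem_t1}
$\EE_n^K[Z_H]$ has the asymptotic expansion $Q_Y(1)/Q_\emptyset(1)$.
\end{lemma}

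\begin{proof}
Fix $k$, and call a partition \emph{low} if its level is less than $k$. By Proposition \ref{prop_decay} and Theorem \ref{thm_LS}, we may restrict the sums in \eqref{eq_fourier} to labellings in which every label is low or conjugate to a low one, with an error $O(n^{C-ck})$. By the last claim of the proposition, for large $n$ the same alternative holds throughout each orbifold in $X/K$. The second alternative can only occur for closed orbifolds contained in $X'/K$.

Conjugating all labels on such an orbifold multiplies the integrand by $\prod_f\sgn(\sigma_f)=\prod_v\sgn(x_v)$, where the products are over that orbifold. This is $1$ if all its cone orders are odd. Let $\beta$ be the number of closed orbifolds in $X'/K$ with this property.

If we conjugate on any other orbifold, the resulting term is $O(n^{-a})$ for all $a$. Indeed, low characters are polynomials in the cycle counts. So the integrand without the signs is a combination of indicator functions of elementary events of bounded size, with total weight $n^{O(1)}$. Conditionally on each event the $x_v$ are independent, and Lemma \ref{lem_finite}(4) applies to one of even order.

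Up to $O(n^{C-ck})$, the numerator and the denominator in \eqref{eq_fourier} are thus $2^\beta Q_Y(1)$ and $2^\beta Q_\emptyset(1)$. Since $k$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Diagrams}
Let $M\to X^{(1)}$ be an immersion of graphs. A \emph{circuit} of $M$ consists of a triangle $f$ of $X$ and a cycle in $M$ that covers $\partial f$. Its \emph{degree} is the degree of this covering. An \emph{$L$-diagram} $D$ consists of:
\begin{itemize}
\item a cocompact $L$-graph $M$ with an equivariant immersion into $X^{(1)}$;
\item an $H$-equivariant section $s\colon Y\to M$;
\item disjoint $L$-invariant sets $A$ and $B$ of circuits, those in $A$ having degree $1$, such that $M$ is the union of $L\cdot s(Y)$ and these circuits;
\item an $L$-invariant family of partitions of the finite fibres $M_v$, $M_e$ and $A_f$ over the vertices, edges and triangles of $X$.
\end{itemize}
Isomorphisms of diagrams are equivariant, commute with the maps to $X$, and preserve all these data. The \emph{weight} of $D$ is
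\[
w(D)=\Big(\frac t{1-t}\Big)^{|A/L|}\prod_{\gamma\in B/L}\big(-t^{\deg\gamma}\big)
\prod_{\substack{\text{vertex}\\\text{blocks }b}}\omega_{L_b}(b)
\prod_{\substack{\text{edge}\\\text{blocks }b}}\eta_{|b|}
\prod_{\substack{\text{triangle}\\\text{blocks }b}}\omega_{\{1\}}(b),
\]
with one factor for each $L$-orbit of blocks. The \emph{level} of $D$ is the total degree of $(A\cup B)/L$. The weight of a diagram of level $k$ is divisible by $t^k$.

Let $\overline M$ be $M$ with a triangle glued into each circuit in $A$. It is immersed in $X$. We form an $L$-complex $W$ from $\overline M$ in two steps. First, identify each vertex block to a point. Second, for each edge block and each triangle block, add a new vertex and join it by new edges to one vertex of each member of the block, chosen equivariantly. We call $D$ \emph{connected} if $W$ is connected.

Let $\chi(D)$ be the sum of $(-1)^{\dim}/|\text{stabiliser}|$ over the orbits of cells of $W$. An orbit of vertex blocks contributes $1/|L_b|$ to it, an orbit of edge blocks contributes $1-2|b|$, and an orbit of triangle blocks contributes $1$. So Lemma \ref{lem_finite} gives, for all $k$,
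\begin{equation}\label{eq_degw}
\deg\,[t^k]w(D)\le\chi(D),\quad\text{strictly unless all vertex blocks are split.}
\end{equation}

Summing over isomorphism classes of connected $L$-diagrams, we define
\[
\sum_{k\geq0}R_{L,k}\,t^k=\sum_D\frac{w(D)}{|\Aut(D)|}.
\]

\begin{proposition}\label{prop_local}
The family $(R_{L,k})_{L,k}$ is summable. The series $R_L=\sum_kR_{L,k}$ satisfy
\begin{equation}\label{eq_mobius}
\EE_n^K[Z_H]=\sum_{H\le L\le K}R_L\qquad\text{for every }K .
\end{equation}
\end{proposition}

\begin{proof}
Insert Lemma \ref{lem_kernel} into $Q_Y(t)$. The cycles of $\sigma_f$ are the circuits of $E$ over $f$. So we obtain a weighted count of triples $(s,A,B)$ in $E$, and each triple spans a $K$-invariant subgraph $M$. The expected number of triples of a given isomorphism type is
\[
\frac1{|\Aut(M,s,A,B)|}\prod_vI_{K_v}(M_v)\prod_e\frac1{(n)_{|M_e|}} .
\]
Expand these factors, and the factors $(n)_{|A_f|}=I_{\{1\}}(A_f)$, by the last two identities in \eqref{eq_weights}. If $X'/K$ has $\phi$ triangles, this gives
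\begin{equation}\label{eq_diagrams}
Q_Y(t)=(1-t)^{(n-1)\phi}\sum_D\frac{w(D)}{|\Aut(D)|},
\end{equation}
where the sum is over all $K$-diagrams lying over $X'$. The same formula holds for $Q_\emptyset(t)$, with diagrams that have no section.

Given a $K$-diagram, let $L$ be the stabiliser of the component of $W$ that contains the image of $s(Y)$. This group contains $H$. It is finitely generated, because it acts properly and cocompactly on that component. The component defines a connected $L$-diagram $D_0$. The given diagram is the disjoint union of the induced diagram $K\times_LD_0$ and a diagram without a section.

This decomposition is a bijection on isomorphism classes, and both weights and numbers of automorphisms multiply. The diagrams $D_0$ and $K\times_LD_0$ have the same automorphisms. They also have the same weight, since they have the same orbits of circuits and blocks, with the same stabilisers. Hence $Q_Y/Q_\emptyset$ is the sum of $w(D_0)/|\Aut(D_0)|$ over all $L\le K$ and all connected $L$-diagrams over $X'$.

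There are finitely many $\Gamma$-diagrams of level at most $k$, because $M$ has a bounded number of orbits of cells. Inducing to $\Gamma$, we see that there are only finitely many pairs $(L,D_0)$ of level at most $k$. Given $K$ and $k$, we can therefore take $X'$ so large that
\[
[t^j](Q_Y/Q_\emptyset)=\sum_{H\le L\le K}R_{L,j}\qquad\text{for all }j\le k .
\]
By \eqref{eq_ratio}, the right hand side has degree at most $C-cj$, for every $K$. Only finitely many $L$ have $R_{L,j}\neq0$, so considering a minimal counterexample shows that $\deg R_{L,j}\le C-cj$ for every $L$. This proves summability. By Lemma \ref{lem_t1}, the difference between the two sides of \eqref{eq_mobius} has degree at most $C-ck$, for every $k$.
\end{proof}

\begin{corollary}\label{cor_intrinsic}
The series $R_K$ depends only on the pair $H\le K$, so we may denote it by $R_{H,K}$. It vanishes unless $K$ is an algebraic extension of $H$.
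\end{corollary}

\begin{proof}
The equations \eqref{eq_mobius} for the groups between $H$ and $K$ have at most one summable solution. Indeed, take two solutions and a power of $n$. The coefficients of this power differ for only finitely many $L$, and the equation for a minimal such $L$ would give a contradiction. These equations involve neither $\Gamma$ nor $X$ nor $Y$, which proves the first claim.

Suppose that $H\le P$ for a proper free factor $P$ of $K$. For $H\le K'\le K$, the group $K'\cap P$ is a free factor of $K'$, so $\EE_n^{K'}[Z_H]=\EE_n^{K'\cap P}[Z_H]$. Therefore, replacing $R_L$ by $0$ for all $L\not\le P$ gives another solution. By uniqueness, $R_K=0$.
\end{proof}

\subsection{The leading term}
Fix an algebraic extension $K$ of $H$. By Corollary \ref{cor_intrinsic}, to compute $R_{H,K}$ we may assume that $\Gamma=K$ and choose $X$ and $Y$ as we please.

\begin{lemma}\label{lem_euler}
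A connected $K$-diagram satisfies $\chi(D)\le\chi(K)$. Equality holds only if $W$ is simply connected.
\end{lemma}

\begin{proof}
Each edge of $W$ lies on at most two triangles, and $K$ acts freely on the triangles. As long as some edge lies on exactly one, collapse the orbit of that triangle through the orbit of that edge. We arrive at an equivariant deformation retract $W'$ in which each edge lies on no triangle or on two.

As $\overline M$ is immersed in $X$, each edge-connected family of remaining triangles covers a plane of $X$, and so is a copy of it. Thus $W'$ is a union of edges and planes, and distinct planes meet only in vertices. In particular, $W'$ is homotopy equivalent to a graph.

We use the basic properties of $\ell^2$-Betti numbers of proper cocompact $K$-complexes \cite[Chapter 6]{Lueck}. A $2$-cycle has constant absolute value on each plane, so $b_2^{(2)}(W')=0$. The same is true for $X$. With the convention $1/\infty=0$, the Euler--Poincar\'e formula gives
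\[
\chi(D)=\frac1{|K|}-b_1^{(2)}(W'),\qquad\chi(K)=\frac1{|K|}-b_1^{(2)}(K).
\]
Since $K$ is finitely presented, we can attach finitely many free orbits of $2$-cells to $W'$ to get a simply connected complex $W''$. Then $b_1^{(2)}(W'')=b_1^{(2)}(K)$. The inclusion $W'\subset W''$ is surjective on first reduced $\ell^2$-homology, which proves the inequality.

If $W'$ is not simply connected, it carries a finite $1$-cycle $z$ that does not bound a finite chain. Then either $z$ uses an edge outside the planes, or its restriction to some plane is not a cycle. Neither is possible for a limit of boundaries of $\ell^2$-chains. So $z$ is a non-zero element of the kernel of our surjection. The kernel then has positive von Neumann dimension, and the inequality is strict.
\end{proof}

We now choose the model. For a Grushko tree $T$ of $K$, let $\ell(T)$ be the least number of $H$-orbits of edges in a non-empty $H$-invariant subtree. Take a reduced tree $T$ that minimises $\ell$ among reduced trees, and build $X$ from it. Take $Y$ in the preimage of a subtree that realises $\ell(T)$, so that $Y/H$ has $\ell(T)$ bridges.

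Let $M_0$ denote the component of $\overline M$ that contains $s(Y)$. Call a $K$-diagram \emph{full} if $M_0$ is $K$-invariant and $M_0\to X$ is an isomorphism.

\begin{lemma}\label{lem_full}
If a connected $K$-diagram $D$ satisfies $\deg\,[t^k]w(D)=\chi(K)$ for some $k$, then it is full.
\end{lemma}

\begin{proof}
By \eqref{eq_degw} and Lemma \ref{lem_euler}, $W$ is simply connected and all vertex blocks are split.

Modify the construction of $W$ as follows. Instead of identifying a vertex block $b$ to a point, connect it by a star of new edges. The centre of the star is a point of $b$ fixed by $K_b$ if there is one, and a new vertex otherwise. Do this equivariantly. The resulting complex is homotopy equivalent to $W$. Since the blocks are split, it is obtained from $\overline M$ by adding vertices and free orbits of edges.

It follows that $M_0$ is simply connected. Moreover, collapsing each component of $\overline M$ gives a $K$-tree with trivial edge stabilisers. So the stabiliser of $M_0$ is a free factor of $K$. It contains $H$, and hence equals $K$.

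Next, collapse each component of the complement of the open bridges in $M_0$. This gives a $K$-tree $T_0$ with trivial edge stabilisers, and an equivariant simplicial map $T_0\to T$. Each vertex stabiliser of $T_0$ lies in one of $T$. Conversely, finite and closed groups fix a vertex in any tree with trivial edge stabilisers. So $T_0$ is a Grushko tree.

Circuits contain no bridges, so the image of $s(Y)$ in $T_0$ meets every $K$-orbit of edges. This image is an $H$-invariant subtree with at most $\ell(T)$ orbits of edges under $H$. If $T_0$ were not reduced, collapsing it to a reduced tree $T_1$ would give $\ell(T_1)<\ell(T)$. So $T_0$ is reduced, and it has as many orbits of edges as $T$. The map $T_0\to T$ is onto, because $T$ has no proper invariant subtree. It is therefore bijective on edges, and so it is an isomorphism.

Finally, consider the part of $M_0$ above a plane of $X$. It is now known to be connected and simply connected, and a closed group acts properly on it. Collapse its triangles as in Lemma \ref{lem_euler}. The result cannot be a tree, since the closed group would fix a vertex. So this part contains a copy of the plane. Being connected and immersed in the plane, it equals that copy.
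\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_local} and Corollary \ref{cor_intrinsic}, it remains to show that $R_{H,K}$ has leading term $n^{\chi(K)}$ when $K$ is algebraic. The finiteness statement then follows from summability.

By \eqref{eq_degw} and Lemma \ref{lem_euler}, we have $\deg R_{H,K}\le\chi(K)$. By Lemma \ref{lem_full}, only full diagrams contribute to the coefficient of $n^{\chi(K)}$. Both statements also apply to $R_{K,K}$, computed in the same model with $X^{(1)}$ in place of $Y$, because for $H=K$ the function $\ell$ is constant on reduced trees.

The graph $K\cdot Y$ contains all bridges. Otherwise, collapsing its image in $T$ would give a tree with trivial edge stabilisers in which $H$ fixes a vertex and $K$ does not. This would put $H$ in a proper free factor.

Consequently, restricting the section from $X^{(1)}$ to $Y$ turns a full diagram for the pair $K\le K$ into a full diagram for the pair $H\le K$. This is a bijection: its inverse extends $s$ by the inverse of $M_0\to X$. It preserves connectedness, weights and automorphisms. So $n^{\chi(K)}$ has the same coefficient in $R_{H,K}$ as in $R_{K,K}$. But $R_{K,K}=u_K$ by \eqref{eq_mobius}, and so this coefficient is $1$ by \eqref{eq_u}.
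\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_PZ}]
We have $R_{H,H}=\EE_n^H[Z_H]$, and $H$ is not a free factor of any other algebraic extension. Every $K\in\mathrm{Crit}(H)$ is algebraic. Indeed, a proper free factor of $K$ containing $H$ would have larger Euler characteristic, and $H$ would not be a free factor of it. Since all Euler characteristics lie in $\frac1m\ZZ$, Theorem \ref{thm_main} gives the result.
\end{proof}

\section{Random subgroups and covers}\label{sec_covers}

We now prove Theorem \ref{thm_covers}. By Theorem \ref{thm_growth}, outside an event of probability $O(n^{-a})$ for all $a$, the group $H_n$ is the preimage of a uniformly random index $n$ subgroup $G_n$ of $\Lambda$. Since $Z_g\le n$, it suffices to prove (a) and (b) for $G_n$. The action on $\Lambda/G_n$ is a random action conditioned to be transitive. By Lemma \ref{lem_transitive}, this conditioning does not change limit laws. By the Cauchy--Schwarz inequality, it does not change limits of moments either, provided that all moments are bounded.

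\subsection{Elements of infinite order}

\begin{proof}[Proof of Theorem \ref{thm_covers}(a)]
Let $g_1,\ldots,g_k\in\Lambda$ have infinite order, with repetitions allowed. Set
\[
\Gamma=\Lambda*\langle t_1\rangle*\cdots*\langle t_k\rangle,\qquad H=\langle t_1^{-1}g_1t_1,\ldots,t_k^{-1}g_kt_k\rangle ,
\]
where the $t_j$ have infinite order. The images of a point under the $t_j$ are independent and uniform. Hence
\begin{equation}\label{eq_trick}
\EE_n^\Gamma[Z_H]=n^{1-k}\,\EE_n^\Lambda[Z_{g_1}\cdots Z_{g_k}].
\end{equation}

A \emph{configuration} is a $\Lambda$-set $\Omega$ with finitely generated stabilisers, together with points $y_1,\ldots,y_k$ that meet every orbit and satisfy $g_jy_j=y_j$. We consider configurations up to isomorphism. Let $\chi(\Omega)\le0$ be the sum of the Euler characteristics of the stabilisers, one for each orbit. Set
\[
K_\Omega=\langle t_i^{-1}gt_j;\ g\in\Lambda,\ gy_j=y_i\rangle\geq H .
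\]
By normal forms, $K_\Omega$ contains no other elements of the sets $t_i^{-1}\Lambda t_j$, so it determines $\Omega$. It is the fundamental group of a graph of groups with one trivial vertex, one vertex for each orbit, and $k$ edges with trivial groups. Thus $\chi(K_\Omega)=\chi(\Omega)+1-k$.

If $K\geq H$ is finitely generated, the $\Lambda$-orbits of the points $t_jK\in\Gamma/K$ form a configuration $\Omega$. The graph of groups just described is then part of a Kurosh decomposition of $K$, so $K_\Omega$ is a free factor of $K$. Hence $\chi(K)\le1-k$, with equality exactly for the groups $K_\Omega$ with $\chi(\Omega)=0$. These are algebraic over $H$, because their Euler characteristic is maximal. By Theorem \ref{thm_main} and \eqref{eq_trick}, there are finitely many configurations all of whose stabilisers are $\ZZ$ or $C_2*C_2$, and $\EE_n^\Lambda[Z_{g_1}\cdots Z_{g_k}]$ tends to their number.

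Now let $\Omega_\infty$ be the random $\Lambda$-set with $\xi_P$ copies of $\Lambda/P$ for each $P$. For all $j$ we have $\EE[(\xi_P)_j]\cdot[N_\Lambda(P):P]^j=1$. So each of these configurations has on average exactly one embedding in $\Omega_\infty$. The numbers of fixed points on $\Omega_\infty$ therefore have the limiting joint moments. They are finite linear combinations of independent Poisson variables, so their joint law is determined by its moments. This proves the convergence in (a).

For the expectation, let $\Psi(n)=\EE[Z_g(G_n)]$. By H\"older's inequality, the exceptional event in Lemma \ref{lem_transitive} contributes $o(n^{\chi(O)})$ to $\EE_n^\Lambda[Z_g]$. Hence
\[
\EE_n^\Lambda[Z_g]=(1-n^{\chi(O)})\Psi(n)+n^{\chi(O)}\big(1+\Psi(n-1)\big)+o(n^{\chi(O)}).
\]
As $\Psi(n)$ converges, this gives $\Psi(n)=\EE_n^\Lambda[Z_g]-(1+o(1))n^{\chi(O)}$. Corollary \ref{cor_PZ} finishes the proof.
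\end{proof}

\subsection{Elements of finite order, the limit subgroup and Betti numbers}

For a proper divisor $d$ of $p_i$, let $c_{i,d}$ be the number of $d$-cycles of $x_i$ on $\Lambda/G_n$. Set $\mu_{i,d}=n^{d/p_i}/d$.

\begin{lemma}\label{lem_clt}
The variables $(c_{i,d}-\mu_{i,d})/\sqrt{\mu_{i,d}}$ converge jointly in distribution to independent standard Gaussians.
\end{lemma}

\begin{proof}
First work under $\PP_0$. Lemma \ref{lem_finite}(2) says that $c_{i,d}$ has mean $\mu_{i,d}+O(1)$, and that all joint factorial cumulants of higher order are $O(1)$. So every ordinary cumulant of $c_{i,d}$ is $\mu_{i,d}+O(1)$, and all mixed cumulants are $O(1)$. The normalised variables thus have Gaussian moments in the limit.

If $\Sigma$ is closed, \eqref{eq_density} shows that, up to $o(1)$ in total variation, the law of the cycle counts under a random homomorphism is obtained by weighting $\PP_0$ by $(1+\prod_i\sgn(x_i))/\delta$. This weight is $1$ if all $p_i$ are odd. Otherwise it changes each moment by $O(n^{-a})$ for all $a$. To see this, condition on boundedly many cycles and apply Lemma \ref{lem_finite}(4), as in Lemma \ref{lem_t1}. In all cases the method of moments applies.
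\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_covers}(b), (c) and (d)]
Item (b) follows from Lemma \ref{lem_clt} and the identity $Z_{x_i^l}=\sum_{d\mid l}d\cdot c_{i,d}$, in which the term $d=l$ dominates the fluctuations.

By conjugation invariance, $\PP[g\in H_n]=\EE[Z_g(H_n)/n]$. By (a) and (b), the bounded variable $Z_g(H_n)/n$ tends to $0$ in probability if $g\notin\Theta$. By Theorem \ref{thm_growth}, it tends to $1$ if $g\in\Theta$. So the intersection of $H_n$ with any given finite set agrees with that of $\Theta$ with probability tending to $1$. This proves (c), and the same argument applies to $G_n$.

For (d), we may assume that $\Theta\le H_n$. Then $b_1(H_n)$ and $b_1(G_n)$ differ by at most $1$. Also $|b_2(H_n)-b_1(H_n)|\le1$, since the cover is an aspherical $3$-manifold of Euler characteristic $0$. Finally, $b_1(G_n)$ is the first Betti number of the surface underlying the corresponding cover of $O$. A $d$-cycle of $x_i$ gives a cone point of order $p_i/d$ on that cover. So the Riemann--Hurwitz formula yields
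\[
b_k(H_n;\mathbb R)=-\chi(O)n-\sum_{i=1}^r\ \sum_{d\mid p_i,\ d<p_i}\Big(1-\frac d{p_i}\Big)c_{i,d}+O(1).
\]
By Lemma \ref{lem_clt}, the fluctuations are dominated by the terms with $d/p_i=1/q$. Each of these contributes $(1-1/q)^2q/p_i$ to the limiting variance.
\end{proof}

\appendix
\section{Estimates for finite groups}\label{app}

The proof of Lemma \ref{lem_finite} rests on a general bound for cumulants.

\begin{lemma}\label{lem_cumulant}
Let $u$ be a non-zero series and let $s_1,\ldots,s_j$ be positive integers. For $b\subset[j]$, set $s_b=\sum_{i\in b}s_i$. Define $\kappa$ by requiring that $\prod_{i=0}^{s_b-1}u(n-i)=\sum_\pi\prod_{b'\in\pi}\kappa(b')$ for all $b$, where $\pi$ runs over the partitions of $b$. Then
\[
\deg\kappa([j])\le s_{[j]}\deg u+1-j .
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $\log(u(n-i)/u(n))=\sum_{d\geq1}\gamma_di^d$ with $\deg\gamma_d\le-d$. The sum of $i^d$ over $0\le i<s_b$ is a polynomial of degree $d+1$, without constant term, in the variables $s_i$ with $i\in b$. Group its monomials by the set $a$ of variables that they involve, so that $|a|\le d+1$, and exponentiate. This gives
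\[
\prod_{i=0}^{s_b-1}u(n-i)=u^{s_b}\prod_{\emptyset\neq a\subset b}(1+y_a),
\]
where $y_a$ does not depend on $b$ and $\deg y_a\le1-|a|$. Expanding the product shows that $u^{-s_{[j]}}\kappa([j])$ is the sum of $\prod_ay_a$ over the connected hypergraphs on $[j]$. Each of these satisfies $\sum_a(|a|-1)\geq j-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_finite}]
(1) Apply Lemma \ref{lem_cumulant} with $u=1/n$ and all $s_i=1$.

(2) Counting points by their stabilisers gives $n=\sum_{J'\le J}I_J(J/J')$. The terms with $J'\neq\{1\}$ are $O(n^{1/2})$, and the remaining term is $u_J^{|J|}(1+O(1/n))$. So $u_J=n^{1/|J|}(1+O(n^{-1/2}))$, which gives the claim for one orbit. For $j\geq2$ non-free orbits, Lemma \ref{lem_cumulant} bounds the degree by $j/2+1-j\le0$.

(3) For the trivial group, every set is split and we apply Lemma \ref{lem_cumulant} with $u=n$. So let $J$ be non-trivial. If $U$ is a point, then $\omega_J(U)=u_J$.

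Next suppose that $|U|\geq2$ and that $U$ has no free orbit. We show that $\omega_J(U)=O(1)$, by induction on $|U|$ and for all $J$ at once. Grouping blocks into orbits in \eqref{eq_weights} gives
\[
\kappa_J(U)=\sum_\pi\omega_{J_b}(b),
\]
where $\pi$ runs over the partitions whose blocks are permuted transitively, and $b$ is any block of $\pi$. The partition with one block contributes $\omega_J(U)$. Those with $1<|b|<|U|$ contribute $O(1)$ by induction, as $b$ has no free $J_b$-orbit. The partition into points occurs only if $U=J/J'$, and it then contributes $u_{J'}=n^{1/|J'|}+O(1)$. Comparing with (2) proves the claim.

To handle free orbits, set
\[
\Xi_J(U)=|U|\,\omega_J(U)+\sum_{J'\le J}\omega_J(U\sqcup J/J'),
\]
where the first term is $0$ if $U$ is empty. Counting injections of $U$ together with one further point $y\in[n]$ gives
\[
nI_J(U)=|U|\,I_J(U)+\sum_{J'\le J}I_J(U\sqcup J/J').
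\]
Expand the right hand side by \eqref{eq_weights}, and sort the terms by the partition $\pi$ induced on $U$. The block of $y$ either meets $U$ in a block $b$, and then equals $b\cup J_by$, or it is disjoint from $U$, and then equals $J''y$ for its stabiliser $J''$. Hence
\[
nI_J(U)=I_J(U)\sum_{J''\le J}\Xi_{J''}(\emptyset)+\sum_\pi\sum_{b\in\pi}\Xi_{J_b}(b)\prod_{b'}\omega_{J_{b'}}(b'),
\]
where $b'$ runs over the orbits of blocks other than that of $b$.

For $U=\emptyset$ this reads $n=\sum_{J''\le J}\Xi_{J''}(\emptyset)$, for every $J$. So $\Xi_J(\emptyset)=0$ for non-trivial $J$, and the double sum vanishes for all $U$. By induction on $|U|$, we get $\Xi_J(U)=0$ for all non-empty $U$. For non-trivial $J$ we conclude that
\[
\omega_J(U\sqcup J)=-|U|\,\omega_J(U)-\sum_{\{1\}\neq J'\le J}\omega_J(U\sqcup J/J').
\]
The sets on the right have fewer free orbits than $U\sqcup J$. If $U\sqcup J$ is not split, then none of them is. Induction on the number of free orbits completes the proof of (3).

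(4) The sum of the signs of the solutions has exponential generating function $\exp\big(\sum_{d\mid p}(-1)^{d-1}z^d/d\big)$. On the circle $|z|=\varrho=n^{1/p}$ we have $\mathrm{Re}(z-z^2/2)\le\varrho^2/2+1/4$. So Cauchy's estimate bounds its $n$th coefficient by $e^{1/4-\varrho}\varrho^{-n}\exp\big(\sum_{d\mid p}\varrho^d/d\big)$. On the other hand, the theorem of Volynets and Wilf \cite{Vol,Wilf} gives
\[
h_n(C_p)/n!\asymp n^{-1/2}\varrho^{-n}\exp\Big(\sum_{d\mid p}\varrho^d/d\Big).
\]
The quotient is $O(n^{1/2}e^{-n^{1/p}})$.
\end{proof}

\end{document}
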